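\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{On the least genus of curves in very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

A general hypersurface of dimension $n$ and degree $d$ contains no line exactly when $d\geq 2n$. For all but finitely many pairs $(n,d)$ in this range, we prove that the least geometric genus of a curve in a very general hypersurface is $\binom{d-1}{2}-3(n-1)$, and that only plane sections attain it. This extends Xu's solution of Harris' conjecture from surfaces to every dimension. We also show, uniformly in $n$, that curves of genus $O(d^2)$ are cut out by surfaces. As an application, we determine the next gap in the set of genera.

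\section{Introduction}\label{Sec01}

\subsection{Motivation}

Let $X\subset\bP^{n+1}$ be a very general complex hypersurface of degree $d$ and dimension $n\geq 2$. A basic question, closely tied to the hyperbolicity of $X$, is how small the geometric genus of a curve in $X$ can be. For $d\leq 2n-1$ the answer is zero, since $X$ contains lines. For $d\geq 2n$ there are no rational curves in $X$ \cite{Cle86, Voi96}.

The natural candidates for curves of least genus are singular plane sections. Planes in $\bP^{n+1}$ depend on $3(n-1)$ parameters, and each parameter should pay for one node. Harris conjectured that these curves have the least genus when $n=2$, and Xu proved it \cite{Xu94}. For $n\geq 3$ there is a long series of lower bounds for the genus, beginning with \cite{Cle86}. Near $d=2n$ they are far below the genus of any curve known to lie in $X$.

\subsection{The main result}

We show that plane sections give the answer as soon as the lines disappear. Theorem \ref{Thm:Main} is an explicit version of the following statement.

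\begin{theorem}\label{Thm:Informal}
For all but finitely many pairs $(n,d)$ with $d\geq 2n\geq 4$, the least geometric genus of a curve in a very general hypersurface $X\subset \bP^{n+1}$ of degree $d$ is
\[
\frac{(d-1)(d-2)}{2}-3(n-1).
\]
Every curve in $X$ of geometric genus at most $d^2/2$ is a plane section.
\end{theorem}

Thus, in large dimension, the least genus jumps from $0$ to $2(n-1)(n-2)$ when $d$ passes from $2n-1$ to $2n$.

Here is an outline of the proof. A curve of degree $e$ and genus $g$ in $X$ deforms with $X$. This bounds its Hilbert function in degree $d$ by the number of sections of its normal bundle. That number is at most $g+3e+(n-1)h^0(L)$, where $L$ is the hyperplane bundle on the normalization. The trivial estimate $h^0(L)\leq e+1$ is too weak when $n$ is close to $d/2$. We prove that $2g-2\geq (d-10)e/8$ throughout the range $d\geq 2n$. For a curve of genus $O(d^2)$, Castelnuovo's inequality then bounds $h^0(L)$ \emph{independently of $n$ and $d$}. So the Hilbert function is at most $g+O(d)$, and this forces the curve to be cut out by a surface of small degree.

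\subsection{Structure of the paper}

Section \ref{Sec02} discusses earlier work and states the results. Section \ref{Sec03} collects facts about projective curves and their deformations. Sections by planes and quadrics are treated in Section \ref{Sec04}. We prove the main theorem in Section \ref{Sec05} and the structure theorem for curves of genus $O(d^2)$ in Section \ref{Sec06}. Both proofs use the inequality between genus and degree, which is proved in Section \ref{Sec07} using only Section \ref{Sec03}.

\section{Background and the main results}\label{Sec02}

We work over $\mathbb C$ and assume $n\geq 2$. Unless stated otherwise, a \emph{curve} is integral and projective, and its \emph{genus} is its geometric genus.

\subsection{Overview}

\subsubsection{The case of surfaces}

\begin{theorem}[\cite{Xu94}]\label{Thm:Xu}
The least genus of a curve in a very general surface of degree $d\geq 5$ in $\bP^3$ is $\binom{d-1}{2}-3$.
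\end{theorem}

Ciliberto, Flamini and Zaidenberg \cite{CFZ15} found the next gap: for $d\geq 6$, no curve in such a surface has genus strictly between $\binom{d-1}{2}$ and $(d-1)^2-9$. Both results use the Noether--Lefschetz theorem, which says that every curve in the surface is a complete intersection.

\subsubsection{Higher dimensions}

For $n\geq 3$ curves are no longer divisors, and the starting point is the following bound. See also \cite{Ein88, Voi96}.

\begin{theorem}[\cite{Cle86}]\label{Thm:Clemens}
A curve of degree $e$ and genus $g$ in a very general hypersurface of degree $d$ in $\bP^{n+1}$ satisfies $2g-2\geq (d-2n-1)e$.
\end{theorem}

The method was refined by Voisin \cite{Voi96}, Pacienza \cite{Pac03}, Clemens \cite{Cle03}, Clemens--Ran \cite{CR04}, Coskun--Riedl \cite{CR19, CR22} and Yeong \cite{Yeo22}. These works establish algebraic hyperbolicity for $d\geq 2n+1$, and for $d=2n$ when $n\geq 4$. Their aim is to bound $(2g-2)/e$ from below, and they do not determine the least value of $g$.

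\subsection{Main results}

The explicit hypothesis of our main theorem is
\begin{equation}\label{Eqn:Range}
d\geq 2n+8, \qquad\text{or}\qquad d\geq 2n\ \text{ and }\ n\geq 64.
\end{equation}
It holds whenever $d\geq\max\{2n,134\}$.

\begin{theorem}\label{Thm:Main}
Assume \eqref{Eqn:Range}, and let $X\subset\bP^{n+1}$ be a very general hypersurface of degree $d$.
\begin{enumerate}
\item Every plane section of $X$ is an integral curve. The genera of the plane sections are exactly the integers $g$ with
\[
\binom{d-1}{2}-3(n-1)\leq g\leq \binom{d-1}{2}.
\]
\item Every other curve in $X$ has genus greater than $d^2/2$ and degree greater than $3(d+1)/2$.
\end{enumerate}
\end{theorem}

The second theorem plays the role of the Noether--Lefschetz theorem for curves of small genus or degree. Its constants do not depend on $n$.

\begin{theorem}\label{Thm:Structure}
For every integer $s\geq 1$ there are constants $d_0(s)$ and $c(s)$ with the following property. Let $X\subset \bP^{n+1}$ be very general of degree $d\geq\max\{2n,d_0(s)\}$. Let $\Gamma\subset X$ be a curve of genus $g$ and degree $e$, with $g\leq sd^2$ or $e\leq sd$. Then there is an integral surface $S\not\subset X$ such that $\Gamma=S\cdot X$ as cycles. Its degree $k$ satisfies
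\[
\left|g-\tfrac12 kd^2\right|\leq c(s)\,d.
\]
\end{theorem}

The condition $d\geq 2n$ cannot be weakened in either theorem, because of lines. The input that lets us reach it is the following sharpening of Theorem \ref{Thm:Clemens}.

\begin{theorem}\label{Thm:Slope}
Let $X\subset\bP^{n+1}$ be very general of degree $d\geq 2n$. A curve of degree $e$ and genus $g$ in $X$ satisfies
\[
2g-2\geq \eps e,\qquad\text{where}\quad \eps:=d-2n-1+\frac{n(n-1)}{2d}.
\]
\end{theorem}

For fixed $d$, the number $\eps$ decreases with $n$ on the interval $n\leq d/2$. Evaluating at $n=d/2$ gives
\begin{equation}\label{Eqn:EpsLower}
\eps\geq (d-10)/8.
\end{equation}

\subsection{Applications and related works}

\subsubsection{The next gap}

The result of \cite{CFZ15} extends to all dimensions when the degree is large.

\begin{corollary}\label{Cor:Gaps}
There are absolute constants $d_1$ and $c_1$ such that the following holds for a very general $X\subset\bP^{n+1}$ of degree $d\geq\max\{2n,d_1\}$. An integer $g<\frac32d^2-c_1d$ is the genus of a curve in $X$ if and only if
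\[
0\leq \binom{d-1}{2}-g\leq 3(n-1)\qquad\text{or}\qquad 0\leq (d-1)^2-g\leq 4n+1.
\]
\end{corollary}

\subsubsection{Comparison with results on degrees}

Wu \cite{Wu90} classified curves of degree less than $2d$ in a general hypersurface of degree $d\geq6$ in $\bP^4$. Chen, Church and Zhao \cite{CCZ24} bounded from below the degree of curves in general complete intersections. Chen and Yang \cite{CY25} showed that subvarieties of degree at most $sd$ are cut out from the ambient space, when $n$ and $s$ are fixed and $d$ is large enough.

For fixed $n$ and large enough $d$, the value of the least genus can be deduced from \cite{Wu90, CY25}, Theorem \ref{Thm:Clemens} and the count in Section \ref{Sec04}. What is new here is the optimal range $d\geq 2n$, with constants independent of the dimension. Our proofs do not use these three papers, although the comparison of a Hilbert function with a count of deformations is in the spirit of \cite{Wu90, Xu94}.

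\subsubsection{Relation with \cite{Cle03, CR19}}

The proof of Theorem \ref{Thm:Slope} follows the variational method of \cite{Cle86, Ein88, Voi96}. The filtration of the normal bundle that we use, and the lines attached to its rank one steps, appear in \cite{Pac03, Cle03, CR04}. The idea of intersecting the resulting scroll with $X$ is due to Coskun and Riedl \cite{CR19}, and for $(n,d)=(2,5)$ we recover their bound $2g-2\geq e/5$. We add one observation: when there are $t$ steps of rank one, the degree of the scroll is gained $t(t+1)/2$ times rather than $t$ times.

\subsection{Remark on the remaining cases}

We do not settle the finitely many pairs with $3\leq n\leq 63$ and $2n\leq d\leq 2n+7$. They include the sextic threefold. For these pairs we do prove part (1) of Theorem \ref{Thm:Main}, as well as Theorem \ref{Thm:Slope}.

\section{Background on projective curves}\label{Sec03}

\subsection{Basic settings}

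Write $\bP=\bP^{n+1}$ and $V_j=H^0(\bP,\cO(j))$. For a closed subscheme $Y\subset\bP$, let $H_Y(j)$ be the rank of $V_j\rightarrow H^0(Y,\cO_Y(j))$.

Throughout, $\Gamma\subset\bP$ is a curve of degree $e$ and genus $g$, and $f:C\rightarrow \Gamma$ is its normalization. We put
\[
L=f^*\cO(1),\qquad r=h^0(C,L)-1.
\]
Let $T'\supset T_C$ be the saturation of $T_C$ in $f^*T_{\bP}$, and put $N_{\bP}=f^*T_{\bP}/T'$. If $\Gamma$ lies in a smooth hypersurface $X=\{F=0\}$ of degree $d$, we also put $N=f^*T_X/T'$. This vector bundle has rank $n-1$ and fits into an exact sequence
\begin{equation}\label{Eqn:NormalSeq}
0\rightarrow N\rightarrow N_{\bP}\xrightarrow{dF} L^d\rightarrow 0.
\end{equation}
Since $\deg T'\geq 2-2g$, we have
\begin{equation}\label{Eqn:DegN}
2g-2\geq (d-n-2)e+\deg N.
\end{equation}

\subsection{Castelnuovo theory}

We recall the following facts from \cite[Chap.~III, \S2]{ACGH85}. Let $Z$ be a general hyperplane section of $\Gamma$. The function $H_Z$ increases strictly until it reaches $e$, and
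\begin{equation}\label{Eqn:Castelnuovo}
H_\Gamma(m)\geq\sum_{j=0}^m H_Z(j),\qquad g\leq\sum_{j\geq 1}\bigl(e-H_Z(j)\bigr).
\end{equation}
If $\Gamma$ spans a linear space of dimension $\rho\geq2$, then $H_Z(j)\geq\min\{e,(\rho-1)j+1\}$. Hence a curve not contained in a plane satisfies
\begin{equation}\label{Eqn:Nonplanar}
g\leq\frac{(e-2)^2}{4},\qquad
H_\Gamma(d)\geq
\begin{cases}
e(d+1)-e^2/4 & \text{if } e\leq 2d+2,\\
(d+1)^2 & \text{if } e\geq 2d+2.
\end{cases}
\end{equation}
For such a curve, $|L|$ maps $C$ birationally onto a nondegenerate curve of degree $e$ in $\bP^r$, where $r\geq 3$. Applying \eqref{Eqn:Castelnuovo} to the image gives
\begin{equation}\label{Eqn:CastelnuovoR}
g\leq \sum_{j\geq 1}\max\{0,\ e-1-(r-1)j\}\leq\frac{e^2}{2(r-1)}.
\end{equation}

In Section \ref{Sec06} we need the following weak form of the main theorem of Chiantini, Ciliberto and Di Gennaro.

\begin{theorem}[\cite{CCD93}]\label{Thm:Halphen}
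For integers $k\geq\rho\geq 3$ there are constants $e_0$ and $b$, depending only on $\rho$ and $k$, with the following property. If a nondegenerate curve in $\bP^\rho$ has degree $e\geq e_0$ and lies on no surface of degree less than $k$, then its genus is at most $e^2/(2k)+be$.
\end{theorem}

We also use the classical bound for equigeneric families. See \cite[Chap.~XXI, \S\S9--10]{ACG11}.

\begin{theorem}\label{Thm:Zariski}
Let $Y$ be a smooth projective surface. A family of distinct curves $D\subset Y$ of genus $g$ with $-K_Y\cdot D=m>0$ has dimension at most $m+g-1$.
\end{theorem}

\subsection{Curves in a very general hypersurface}

Consider the set of pairs $(\Gamma,F)\in\Hilb(\bP)\times V_d$ where $\Gamma$ is a curve on which $F$ vanishes. By generic smoothness and Noetherian induction, it is a countable union of smooth irreducible locally closed subvarieties $B$ with these properties:
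\begin{enumerate}
\item the normalizations of the curves form a smooth family over $B$;
\item the numbers $e$, $g$, $H_\Gamma(1)$, $H_\Gamma(2)$ and $H_\Gamma(d)$ are constant on $B$;
\item the map $B\rightarrow V_d$ is either smooth or not dominant.
\end{enumerate}

From now on $d\geq 2n$, and $X=\{F=0\}$ is very general. In particular, $X$ is smooth and $F$ is not in the image of any non-dominant $B$. Moreover, $X$ contains no line, since lines depend on $2n$ parameters and each imposes $d+1>2n$ conditions on $F$.

\begin{lemma}\label{Lem:Deform}
Let $\Gamma\subset X$ be a curve, and let $B$ be a stratum containing $(\Gamma,F)$.
\begin{enumerate}
\item The image $\cH$ of $B$ in $\Hilb(\bP)$ has dimension at least $H_\Gamma(d)$.
\item The image of $dF:H^0(N_{\bP})\rightarrow H^0(L^d)$ contains $f^*G$ for every $G\in V_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $F$, the map $B\rightarrow V_d$ is smooth. So $\dim B\geq\dim V_d$. The fibers of $B\rightarrow\cH$ have dimension at most $\dim V_d-H_\Gamma(d)$, which gives (1).

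For (2), lift the tangent vector $-G$ at $F$ to $B$. This gives a first order deformation of the pair $(C,f)$, hence a section $\nu$ of $N_{\bP}$. The deformed map lands in $\{F-\tau G=0\}$, where $\tau^2=0$. Therefore $dF(\nu)=f^*G$.
\end{proof}

\begin{lemma}\label{Lem:Count}
Every curve $\Gamma\subset X$ satisfies
\[
H_\Gamma(d)\leq g-1+3e+(n-1)(r+1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Deform}(2), we have $H_\Gamma(d)\leq h^0(N_{\bP})$. The tangent lines defined by $T'$ sweep out a closed set of dimension at most two, and a general linear space of codimension three misses this set. Let $\pi:C\rightarrow\bP^2$ be the projection from such a space. By the Euler sequences, $f^*T_{\bP}\rightarrow\pi^*T_{\bP^2}$ is surjective with kernel $L^{\oplus(n-1)}$, and $T'$ maps isomorphically onto a subbundle. We obtain
\[
0\rightarrow L^{\oplus(n-1)}\rightarrow N_{\bP}\rightarrow L^3\otimes (T')^{-1}\rightarrow 0.
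\]
The quotient is a subsheaf of $K_C\otimes L^3$, and $h^0(K_C\otimes L^3)=g-1+3e$.
\end{proof}

\section{Sections by planes and quadrics}\label{Sec04}

Planes in $\bP$ form a family of dimension $\delta_1=3(n-1)$. Integral quadric surfaces form a family of dimension $\delta_2=4(n-2)+9=4n+1$. In this section we only assume $d\geq 2n$.

\subsection{Lower bounds for the genus}

\begin{prop}\label{Prop:PlaneQuadric}
\leavevmode
\begin{enumerate}
\item Every plane section of $X$ is an integral curve of genus at least $\binom{d-1}{2}-\delta_1$.
\item If $S$ is an integral quadric surface and $S\cdot X$ is an integral curve, then its genus is at least $(d-1)^2-\delta_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma\subset X$ be a curve lying on a plane ($k=1$), or a nonplanar curve lying on a quadric surface ($k=2$). Since $H_\Gamma(1)$ and $H_\Gamma(2)$ are constant on the family $\cH$ of Lemma \ref{Lem:Deform}, all its members have the same property. On the minimal resolution of an integral surface of degree $k\leq2$, the anticanonical class is $4-k$ times the hyperplane class. Lemma \ref{Lem:Deform}(1) and Theorem \ref{Thm:Zariski} therefore give
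\begin{equation}\label{Eqn:SurfaceCount}
H_\Gamma(d)\leq\dim\cH\leq\delta_k+(4-k)e+g-1.
\end{equation}

(1) Since $X$ contains no line, it contains no plane. Let $\Gamma$ be a component of a plane section, with its reduced structure. Then $e\leq d$ and $H_\Gamma(d)=ed-e(e-3)/2$. As $g\leq\binom{e-1}{2}$, inequality \eqref{Eqn:SurfaceCount} gives
\[
e(d-e)\leq 3(n-1).
\]
If $2\leq e\leq d-2$, the left side is at least $2(d-2)\geq 4(n-1)$, a contradiction. If $e=1$ or $e=d-1$, then $X$ contains a line. Hence $e=d$. Now \eqref{Eqn:SurfaceCount} reads $g\geq\binom{d-1}{2}-\delta_1$.

(2) The curve $\Gamma=S\cdot X$ is a complete intersection of type $(2,d)$ in $\bP^3$. So $e=2d$ and $H_\Gamma(d)=(d+1)^2-1$. Now \eqref{Eqn:SurfaceCount} reads $g\geq(d-1)^2-\delta_2$.
\end{proof}

\subsection{Construction of nodal sections}

\begin{prop}\label{Prop:Nodal}
Let $k\in\{1,2\}$ and $0\leq\delta\leq\delta_k$. There is a smooth surface of degree $k$ on which $X$ cuts a divisor with exactly $\delta$ nodes and no other singularities.
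\end{prop}

\begin{proof}
The forms $F$ with this property make up a constructible subset of $V_d$. It suffices to show that this subset contains a nonempty Euclidean open set.

Fix a smooth surface $S$ of degree $k$. It is cut out by forms $y_1,\dots,y_{n-1}$ of degrees $a_1=\dots=a_{n-2}=1$ and $a_{n-1}=k$. Note that $\delta_k=\sum_i h^0(\cO_S(a_i))$.

\medskip
\noindent\textit{Step 1: a union of lines.} We choose a nodal divisor $D_0\in|\cO_S(d)|$ and disjoint sets $Z_1,\dots,Z_{n-1}$ of its nodes.

For $k=1$, let $D_0$ be the union of general lines $\ell_0,\dots,\ell_{d-1}$. Let $Z_i$ be the set of vertices of the triangle formed by $\ell_0,\ell_{2i-1},\ell_{2i}$.

For $k=2$, let $D_0$ consist of $d$ lines from each ruling. Let $Z_i$ be a square grid of nodes of side $a_i+1$, using different lines for different $i$. This takes $2n-1\leq d-1$ lines from each ruling.

In both cases $\bigcup Z_i$ has $\delta_k$ points, and:
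\begin{enumerate}
\item[(a)] the nodes of $D_0$ impose independent conditions on $\cO_S(d)$;
\item[(b)] $\bigcup Z_i$ imposes independent conditions on $\cO_S(d-2)$;
\item[(c)] $Z_i$ imposes independent conditions on $\cO_S(a_i)$.
\end{enumerate}
Indeed, in the plane a node is separated from all the others by the $d-2$ lines of $D_0$ that miss it. On the quadric, a square grid of side $m+1$ imposes independent conditions on $\cO_S(m)$.

\medskip
\noindent\textit{Step 2: partial smoothing.} By (a), the nodes of $D_0$ can be smoothed independently. Keep $\delta$ nodes from $\bigcup Z_i$ and smooth all the others. We get a nearby divisor $\{G=0\}$ whose singularities are exactly $\delta$ nodes. They fall into sets $Z_i'$, close to subsets of the $Z_i$, which still satisfy (b) and (c). Near $G$, the $\delta$-nodal sections form a submanifold $\Sigma\subset H^0(\cO_S(d))$ of codimension $\delta$. Its tangent space at $G$ consists of the sections vanishing on $\bigcup Z_i'$.

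\medskip
\noindent\textit{Step 3: moving the surface.} Extend $G$ to a form $F_0\in V_d$. At each node, $dF_0$ is a linear combination of the $dy_i$. By (b), we may add a form $\sum y_iA_i$ to $F_0$ so that $dF_0$ is a nonzero multiple of $dy_i$ at each point of $Z_i'$.

Deform $S$ to $S_\lambda=\{y_i=\lambda_i\ \text{for all } i\}$. Here $\lambda_i$ runs over a space of forms mapping isomorphically onto $H^0(\cO_S(a_i))$. For small $\lambda$, identify $(S_\lambda,\cO(1))$ with $(S,\cO(1))$, holomorphically in $\lambda$. The derivative of $\lambda\mapsto F_0|_{S_\lambda}$ at $0$, evaluated at a point $x\in Z_i'$, is a nonzero multiple of $\lambda_i(x)$. By (c), this map is transverse to $\Sigma$ at $\lambda=0$. So for every $F$ near $F_0$ there is a $\lambda$ with $F|_{S_\lambda}\in\Sigma$.
\end{proof}

Propositions \ref{Prop:PlaneQuadric}(1) and \ref{Prop:Nodal} prove Theorem \ref{Thm:Main}(1) for all $d\geq 2n$.

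\section{Curves not contained in a plane}\label{Sec05}

In this section we assume Theorem \ref{Thm:Slope} and prove Theorem \ref{Thm:Main}(2).

\subsection{Bounding the complete linear system}

When $\eps>0$, put
\[
\kappa:=3+\frac{n-1}{\eps}.
\]

\begin{prop}\label{Prop:Key}
Suppose $\eps>0$. A curve $\Gamma\subset X$ not contained in a plane satisfies
\[
r<1+\frac{e}{\eps}\qquad\text{and}\qquad H_\Gamma(d)<g+\kappa e+2n-3.
\]
\end{prop}

\begin{proof}
Theorem \ref{Thm:Slope} gives $2g>\eps e>0$. By \eqref{Eqn:CastelnuovoR}, we get $r-1\leq e^2/(2g)<e/\eps$. Substituting this into Lemma \ref{Lem:Count} gives the second inequality.
\end{proof}

\begin{lemma}\label{Lem:Numerics}
Under the hypothesis \eqref{Eqn:Range}, we have $\eps>0$, $2\kappa\leq\eps$ and $4\kappa\leq d+1$.
\end{lemma}

\begin{proof}
Let $\eps_0=3+\sqrt{2n+7}$ be the positive root of $x(x-6)=2(n-1)$. We first show $\eps\geq\eps_0$. As $\eps$ increases with $d$ for $d\geq 2n$, it suffices to consider $d=2n+8$, and $d=2n$ with $n\geq 64$.

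If $d=2n+8$, then $\eps=7+a$ with $a=n(n-1)/(4n+16)$, and
\[
\eps(\eps-6)-2(n-1)=7+a^2-\frac{8(n-1)}{n+4}.
\]
For $n\leq 36$ the last fraction is at most $7$. For $n>36$ it is less than $8$, and $a>1$. In both cases the right side is nonnegative.

If $d=2n$, then $\eps=(n-5)/4$. The required inequality becomes $n^2-66n+177\geq 0$, which holds for $n\geq 64$.

It follows that
\[
2\kappa\leq 6+\frac{2(n-1)}{\eps_0}=\eps_0\leq\eps.
\]
It remains to check $2\eps_0\leq d+1$, that is, $2\sqrt{2n+7}\leq d-5$. In the first case of \eqref{Eqn:Range} this follows from $2n+7\leq d-1$ and $d\geq 12$. In the second it follows from $2n+7\leq d+7$ and $d\geq 128$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

Let $\Gamma\subset X$ be a curve that is not a plane section. By Proposition \ref{Prop:PlaneQuadric}(1), it is not contained in a plane. In particular $e\geq 3$.

\medskip
\noindent\textit{Case 1: $e\geq 2d+2$.} The bound on the degree is clear. By Lemma \ref{Lem:Numerics} and Theorem \ref{Thm:Slope}, we have $\kappa e\leq\eps e/2<g$. Proposition \ref{Prop:Key} and \eqref{Eqn:Nonplanar} give
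\[
(d+1)^2<2g+2n-3\leq 2g+d-3.
\]
Hence $g>d^2/2$.

\medskip
\noindent\textit{Case 2: $3\leq e\leq 2d+2$.} Put $u=d+1-\kappa$, so that $u\geq 3(d+1)/4$. Proposition \ref{Prop:Key} and \eqref{Eqn:Nonplanar} give
\begin{equation}\label{Eqn:CaseTwo}
eu-\frac{e^2}{4}-2n+3<g\leq\frac{e^2}{4}-e+1.
\end{equation}
Therefore $\psi(e)<2n-2$, where $\psi(x)=x(u+1-x/2)$. The function $\psi$ is concave, and both $\psi(3)=3u-3/2$ and $\psi(2u)=2u$ exceed $d\geq 2n$. So $e$ is not in the interval $[3,2u]$. Thus
\[
e>2u\geq 3(d+1)/2.
\]
Now $0<e/2-u\leq\kappa$, and the first inequality of \eqref{Eqn:CaseTwo} yields
\begin{align*}
g&>u^2-(e/2-u)^2-2n+3\\
&\geq (d+1)(d+1-2\kappa)-d+3\\
&\geq \tfrac12(d+1)^2-d+3>\tfrac12d^2.
\end{align*}
This proves Theorem \ref{Thm:Main}, and Theorem \ref{Thm:Informal} follows. \qed

\section{Curves of genus $O(d^2)$}\label{Sec06}

\subsection{Proof of Theorem \ref{Thm:Structure}}

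All implied constants depend only on $s$, and $d$ is large in terms of $s$. In particular we take $d\geq 134$. Then Theorem \ref{Thm:Main} applies, so
\begin{equation}\label{Eqn:MinDegree}
\text{every curve in $X$ has degree at least $d$.}
\end{equation}
If $\Gamma$ is a plane section, the conclusion holds with $k=1$ by Theorem \ref{Thm:Main}(1), since $n\leq d/2$. Assume from now on that it is not.

\medskip
\noindent\textit{Step 1: the span of $\Gamma$ is bounded.} By \eqref{Eqn:EpsLower} we have $\eps\geq d/16$, so $\kappa\leq 11$. If $g\leq sd^2$, then $e<2g/\eps\leq 32sd$. Thus $e\leq 32sd$ under either hypothesis of the theorem. Proposition \ref{Prop:Key} now gives
\begin{equation}\label{Eqn:Bounded}
r\leq 512s,\qquad H_\Gamma(d)\leq g+O(d).
\end{equation}
In particular, $\Gamma$ spans a linear space of dimension at most $512s$.

\medskip
\noindent\textit{Step 2: $\Gamma$ lies on a surface of bounded degree.} By Theorem \ref{Thm:Main}(2),
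\[
g>\frac{d^2}{2}\geq\frac{e^2}{2(32s)^2}.
\]
Put $k_0=2(32s)^2$. Since $e\geq d$ is large, this lower bound exceeds the upper bound $e^2/(2k_0)+O(e)$ of Theorem \ref{Thm:Halphen}. Hence $\Gamma$ lies on an integral surface $S$ of degree $k<k_0$.

A general hyperplane section $D$ of $S$ is a curve of degree $k<d$. So $S\not\subset X$ by \eqref{Eqn:MinDegree}. The cycle $S\cdot X-\Gamma$ is therefore effective, of degree $kd-e\geq 0$.

\medskip
\noindent\textit{Step 3: the residual cycle is zero.} Let $Z\subset D$ be the corresponding hyperplane section of $\Gamma$. If $kj<e$, then by B\'ezout's theorem a form of degree $j$ vanishing on $Z$ vanishes on $D$. For such $j$, applying \eqref{Eqn:Castelnuovo} to $D$ gives
\[
H_Z(j)=H_D(j)\geq\sum_{i=0}^j\min\{k,i+1\}\geq kj-k^2.
\]
Since $H_Z$ is nondecreasing, we get $H_Z(j)\geq\min\{e,kj\}-2k^2$ for all $j\geq0$. Since it increases strictly until it reaches $e$, it equals $e$ for $j\geq e/k+2k^2+1$.

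Insert these bounds into \eqref{Eqn:Castelnuovo}, recalling that $e/k\leq d$. We find
\[
H_\Gamma(d)\geq ed-\frac{e^2}{2k}-O(d),\qquad g\leq\frac{e^2}{2k}+O(d).
\]
Together with \eqref{Eqn:Bounded}, this gives
\begin{equation}\label{Eqn:Sandwich}
ed-\frac{e^2}{2k}-O(d)\leq g\leq\frac{e^2}{2k}+O(d).
\end{equation}
Hence $e(kd-e)=O(d)$. As $e\geq d$, the residual cycle has degree $kd-e=O(1)$. By \eqref{Eqn:MinDegree} it is zero. So $\Gamma=S\cdot X$ and $e=kd$, and \eqref{Eqn:Sandwich} becomes $g=kd^2/2+O(d)$. \qed

\subsection{Proof of Corollary \ref{Cor:Gaps}}

Take $c_1=c(2)$ and $d_1=\max\{134,d_0(2)\}$. By Theorem \ref{Thm:Structure}, a curve of genus less than $\frac32d^2-c_1d$ is cut out by a plane or an integral quadric. Its arithmetic genus is then $\binom{d-1}{2}$ or $(d-1)^2$. By Proposition \ref{Prop:PlaneQuadric}, its genus lies in one of the two stated intervals.

Conversely, the first interval is realized by Theorem \ref{Thm:Main}(1). For the second, it suffices to show that the nodal quadric sections of Proposition \ref{Prop:Nodal} are irreducible. A reducible one has a component of degree at most $d$. By Theorem \ref{Thm:Main}, this component is a plane curve of degree $d$. That is impossible, since a plane curve on a smooth quadric has degree at most two. \qed

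\section{On the degree of the normal bundle}\label{Sec07}

It remains to prove Theorem \ref{Thm:Slope}. We keep the notation of Section \ref{Sec03}. By \eqref{Eqn:DegN}, it suffices to show
\begin{equation}\label{Eqn:Goal}
\deg N\geq-\Bigl(n-1-\frac{n(n-1)}{2d}\Bigr)e.
\end{equation}

\subsection{Kernel bundles}

Let $M_j$ be the kernel of the evaluation map $V_j\otimes\cO_C\rightarrow L^j$. The bundle $M_1$ has degree $-e$. Its subsheaves lie in a trivial bundle, so they have degree at most zero. Therefore
\begin{equation}\label{Eqn:Quotient}
\text{every quotient of $M_1$ has degree at least $-e$.}
\end{equation}
The ideal of a point is generated by linear forms, so multiplication $M_1\otimes V_{d-1}\rightarrow M_d$ is surjective.

\begin{lemma}\label{Lem:Surjection}
There is a surjection $\varphi:M_d\rightarrow N$.
\end{lemma}

\begin{proof}
View $\mathfrak{gl}_{n+2}$ as the space of linear vector fields. The partial derivatives of $F$ form a regular sequence of degree $d-1\geq2$, so they have no linear syzygies. Hence the map $\mathfrak{gl}_{n+2}\rightarrow V_d$, $\xi\mapsto\xi(F)$, is injective.

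By Lemma \ref{Lem:Deform}(2), we can choose a linear map $\sigma:V_d\rightarrow H^0(N_{\bP})$ with $dF(\sigma(G))=f^*G$ for all $G$. By the injectivity just shown, we can arrange that $\sigma(\xi(F))$ is the section induced by $\xi$. Linear vector fields generate $T_{\bP}$, so $\sigma$ defines a surjection $V_d\otimes\cO_C\rightarrow N_{\bP}$. By \eqref{Eqn:NormalSeq}, the preimage of $N$ is $M_d$.
\end{proof}

\subsection{Scrolls}

Let $M_1\rightarrow Q$ be a surjection onto a line bundle, with kernel $K$. Put $E=(V_1\otimes\cO_C)/K$. This bundle has rank two and is globally generated. It sits in an exact sequence
\[
0\rightarrow Q\rightarrow E\rightarrow L\rightarrow 0.
\]

\begin{lemma}\label{Lem:Scroll}
Every quotient bundle $W$ of $Q\otimes\Sym^{d-1}E$ of rank $t\geq 1$ satisfies
\[
\deg W\geq-\Bigl(t-\frac{t(t+1)}{2d}\Bigr)e.
\]
The line bundle $Q$ satisfies the same bound with $t=1$.
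\end{lemma}

\begin{proof}
Let $\bP(E)$ be the ruled surface of rank one quotients of $E$. It maps to $\bP$, sending each fiber to a line. The pullback $H$ of the hyperplane class is nef, and $H^2=\deg E$. The quotient $E\rightarrow L$ defines a section $C_0$, which maps to $\Gamma$ and has $H\cdot C_0=e$.

Since $X$ contains no line, $F$ defines an effective divisor of class $dH$ on $\bP(E)$. This divisor contains $C_0$, so $H\cdot(dH-C_0)\geq0$. Thus
\begin{equation}\label{Eqn:ScrollDegree}
\deg E\geq e/d.
\end{equation}
As $\deg Q=\deg E-e$, this proves the claim for $Q$.

For $W$, we use the classical Wronskian isomorphism of $\mathrm{GL}_2$-representations. It gives
\[
\textstyle\bigwedge^t\Sym^{d-1}E\simeq\Sym^t(\Sym^{d-t}E)\otimes(\det E)^{t(t-1)/2}.
\]
The first factor on the right is globally generated. The line bundle $\det(W\otimes Q^{-1})$ is a quotient of the left side, so its degree is at least $\binom t2\deg E$. Therefore
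\[
\deg W\geq t\deg Q+\binom t2\deg E=-te+\binom{t+1}{2}\deg E,
\]
and we conclude by \eqref{Eqn:ScrollDegree}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Slope}}

For $P\in V_{d-1}$, define $\varphi_P:M_1\rightarrow N$ by $\varphi_P(m)=\varphi(mP)$. The images of these maps generate $N$.

We build a chain of subbundles $0=N_0\subset N_1\subset\dots\subset N$. Suppose $N_i$ is given. If some $\varphi_P$ induces a map $M_1\rightarrow N/N_i$ of generic rank at least two, let $N_{i+1}/N_i$ be the saturation of its image. Otherwise stop.

Let $N_m$ be the last term, put $W=N/N_m$, and let $t$ be the rank of $W$. Each $N_{i+1}/N_i$ has rank at least two, and has degree at least $-e$ by \eqref{Eqn:Quotient}. So
\begin{equation}\label{Eqn:FirstPart}
\deg N_m\geq-\frac{n-1-t}{2}\,e.
\end{equation}
We claim that
\begin{equation}\label{Eqn:SecondPart}
\deg W\geq-\Bigl(t-\frac{t(t+1)}{2d}\Bigr)e.
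\end{equation}
Write $\overline\varphi_P:M_1\rightarrow W$ for the induced maps. They all have generic rank at most one, and their images generate $W$.

For $t=0$ there is nothing to prove. For $t=1$, let $Q$ be the image of a nonzero $\overline\varphi_P$. Then $\deg W\geq\deg Q$, and Lemma \ref{Lem:Scroll} applies.

Suppose $t\geq 2$, and work first at the generic point of $C$. Two maps of rank one with different images and different kernels have a sum of rank two. Since $\overline\varphi_P$ is linear in $P$, any two nonzero maps in our family with different images have the same kernel. There are two such maps, because $t\geq2$. The image of any other nonzero map differs from the image of at least one of them. So all nonzero $\overline\varphi_P$ have the same kernel. As $W$ is torsion-free, this kernel is a subbundle $K\subset M_1$ of corank one.

Put $Q=M_1/K$ and $E=(V_1\otimes\cO_C)/K$. The kernel of $V_d\otimes\cO_C\rightarrow\Sym^dE$ is $K\cdot V_{d-1}$. Hence
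\[
M_d/(K\cdot V_{d-1})\simeq\ker(\Sym^dE\rightarrow L^d)\simeq Q\otimes\Sym^{d-1}E.
\]
The surjection $M_d\rightarrow W$ kills $K\cdot V_{d-1}$. So $W$ is a quotient of $Q\otimes\Sym^{d-1}E$, and Lemma \ref{Lem:Scroll} gives \eqref{Eqn:SecondPart}.

Adding \eqref{Eqn:FirstPart} and \eqref{Eqn:SecondPart}, we get $\deg N\geq-\mu(t)e$, where
\[
\mu(t)=\frac{n-1+t}{2}-\frac{t(t+1)}{2d}.
\]
For $1\leq t\leq n-1$ we have $\mu(t)-\mu(t-1)=\frac12-\frac td>0$, since $d\geq 2n$. Therefore
\[
\mu(t)\leq\mu(n-1)=n-1-\frac{n(n-1)}{2d}.
\]
This proves \eqref{Eqn:Goal}, and with it Theorem \ref{Thm:Slope}. \qed

\end{document}
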